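\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\title{Cyclic Quadrilaterals and Field Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leader, Russell and Walters gave a transcendence condition under which
a cyclic quadrilateral lies in no finite transitive set, whatever the
dimension. In this note we give a short proof of their theorem that
uses no representation theory and no determinants. It comes down to
the fact that the convex hull of a non-empty finite set has a vertex.
The same argument also yields such a quadrilateral with algebraic
coordinates.
\end{abstract}

\section{Introduction}
Call a finite subset $T$ of $\R^n$ {\it transitive} if any point of
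$T$ can be sent to any other by a symmetry of $T$. A set {\it embeds}
into $T$ if it is congruent to a subset of $T$; the dimension $n$ may
be as large as we please. Every transitive set lies on a sphere, and
one may ask which finite subsets of spheres embed into transitive
sets.

The question arose in Euclidean Ramsey theory~\cite{egmrss}. There a
finite set is {\it Ramsey} if, for each $k$, every $k$-colouring of a
Euclidean space of high enough dimension has a monochromatic congruent
copy of it. Leader, Russell and Walters~\cite{lrw1} conjectured that
the Ramsey sets are those that embed into transitive sets, as an
alternative to the older conjecture that they are those that lie on
spheres. Recent preprints give counterexamples to both: a cyclic
heptagon need not be Ramsey~\cite{palvolgyi}, while every cyclic
quadrilateral is Ramsey~\cite{openai}. The second of these results
refutes the conjecture of~\cite{lrw1} because of the following
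theorem.

\begin{theorem}[Leader, Russell and Walters~\cite{lrw2}]\label{t:main}
Suppose that distinct concyclic points $x,y,z,w$ satisfy
\begin{equation}\label{e:rel}
w=z+\alpha(x-z)+\beta(y-z).
\end{equation}
If $\alpha\ne1$ and $\beta$ is transcendental over $\Q(\alpha)$, then
there is no transitive set into which $\{x,y,z,w\}$ embeds.
\end{theorem}

The proof in~\cite{lrw2} passes to an irreducible representation of a
finite group, and uses the fact that this can be realised over the
algebraic numbers. A determinant then gives a polynomial equation for
$\beta$. This equation is shown to be non-trivial by finding, in each
of three cases, a value of $\beta$ that makes the quadrilateral
non-convex. Eberhard~\cite{eberhard} gave a version of the argument
for $d+2$ points on a sphere in $\R^d$, in which he factors out the
fixed vectors of the representation and works with minors. His
conclusion concerns almost all such sets, rather than explicit ones.
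We know of no other approach to Theorem~\ref{t:main} in the
literature.

Our purpose here is to give a simpler proof. We keep two ideas
from~\cite{lrw2}: to use only the affine relation~(\ref{e:rel}), and
to compare it with the relation of a non-convex quadrilateral. The
difference is that we change the value of $\beta$ directly in the
coordinates of the transitive set. This turns it into a finite set in
which \emph{every} point is a convex combination of other points,
which is absurd. Applying a field embedding to coordinates is of
course an old device. For an earlier use of field automorphisms in
Euclidean Ramsey theory, by the MathOverflow user fedja, see the
closing remarks of~\cite{palvolgyi}.

The argument gives a little more, since an algebraic number can also
be exchanged for a conjugate.

\begin{corollary}\label{c:kite}
Let $-1<a<1$, and suppose that $a$ is either transcendental, or
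algebraic with a real conjugate outside $[-1,1]$. Then the kite formed
by the points $(\pm1,0)$ and $(a,\pm\sqrt{1-a^2})$ of the unit circle
embeds into no transitive set.
\end{corollary}

\noindent
The transcendental case is Corollary~2 of~\cite{lrw2}. The algebraic
case, which includes $a=\sqrt2-1$, is not covered by
Theorem~\ref{t:main}.

\section{Proof of Theorem~\ref{t:main}}
Recall that a distance-preserving map between subsets of Euclidean
spaces preserves affine relations. So~(\ref{e:rel}) holds in every
congruent copy of our four points. The following lemma is the heart of
the proof.

\begin{lemma}\label{l:sign}
Let $x,y,z,w$ be distinct points of a transitive set $T\subset\R^n$
that satisfy~\eqref{e:rel}, and put $\gamma=1-\alpha-\beta$. Then
$\sigma(\alpha\beta\gamma)\le0$ for every field embedding
$\sigma\colon\Q(\alpha,\beta)\to\R$.
\end{lemma}

\begin{proof}
Let $K=\Q(\alpha,\beta)$. As $T$ is finite, its span over $K$ has a
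finite $K$-basis $e_1,\dots,e_m$. Define a map $f$ from this span to
$\R^m$ by
\[
f(c_1e_1+\dots+c_me_m)=(\sigma(c_1),\dots,\sigma(c_m))
\qquad(c_1,\dots,c_m\in K).
\]
Then $f$ is injective and additive, and $f(cv)=\sigma(c)f(v)$ for
$c\in K$. For each symmetry $g$ of $T$, the points $gx,gy,gz,gw$
satisfy~(\ref{e:rel}), and so
\begin{equation}\label{e:image}
-f(gw)+\sigma(\alpha)f(gx)+\sigma(\beta)f(gy)+\sigma(\gamma)f(gz)=0.
\end{equation}

Suppose that $\sigma(\alpha\beta\gamma)>0$. Then the four coefficients
in~(\ref{e:image}) have negative product, so one of them has the
opposite sign to the other three. Let $p\in\{w,x,y,z\}$ be the point
corresponding to this coefficient; note that $p$ does not depend on
$g$. Since the coefficients sum to zero, solving~(\ref{e:image}) for
$f(gp)$ expresses it as a convex combination of three other points of
$f(T)$. But by transitivity we may choose $g$ so that $f(gp)$ is a
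vertex of the convex hull of the finite set $f(T)$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Three distinct points of a circle are not collinear, so $\alpha\ne0$.
Since also $\alpha\ne1$, the quadratic $\alpha t(1-\alpha-t)$ in $t$
has two distinct real roots, and hence is positive on some open
interval. Only countably many reals are algebraic over $\Q(\alpha)$,
so this interval contains a number $\beta'$ that is transcendental
over $\Q(\alpha)$. As $\beta$ is transcendental over $\Q(\alpha)$ too,
substituting $\beta'$ for $\beta$ defines a field embedding
$\sigma\colon\Q(\alpha,\beta)\to\R$ that fixes $\alpha$. Now
\[
\sigma\bigl(\alpha\beta(1-\alpha-\beta)\bigr)
=\alpha\beta'(1-\alpha-\beta')>0,
\]
so by Lemma~\ref{l:sign} no transitive set contains a congruent copy
of $\{x,y,z,w\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:kite}]
Let $x,w$ be the points $(a,\pm\sqrt{1-a^2})$, and let $y=(1,0)$ and
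$z=(-1,0)$. Then~(\ref{e:rel}) holds with $\alpha=-1$ and $\beta=1+a$,
so that $\Q(\alpha,\beta)=\Q(a)$ and
$\alpha\beta(1-\alpha-\beta)=a^2-1$. Under either hypothesis there is
a field embedding $\sigma\colon\Q(a)\to\R$ with $|\sigma(a)|>1$. Thus
$\sigma(a^2-1)>0$, and the result follows from Lemma~\ref{l:sign}.
\end{proof}

\end{document}
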